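\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{cor}{{\sc Corollary}}[section]

\begin{document}

\title{A short proof that splitting automorphisms of prime power order of free Burnside groups are inner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.\,S.~Atabekyan proved that, for odd $n\ge1003$, a splitting automorphism of period $n$ of the free Burnside group $B(m,n)$ is inner if its order is a prime power. We derive this in two short paragraphs from the theorem on normal automorphisms of $B(m,n)$, using no earlier result on splitting automorphisms. For $m\ge3$ the method also removes the restriction on the order. This answers Question 11.36.~b) of the Kourovka Notebook in all finite ranks $m\ge3$.
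\end{abstract}

\section{Introduction}

Let $G$ be a group. We call $\varphi\in\mathrm{Aut}(G)$ \textit{a splitting automorphism of period $n$} when $\varphi^n=1$ and
\begin{equation}\label{split}
g\,g^{\varphi}g^{\varphi^2}\cdots g^{\varphi^{n-1}}=1\qquad\text{for all }g\in G.
\end{equation}
For prime $n$, such an automorphism forces $G$ to be nilpotent if $G$ is finite (O.~Kegel \cite{Keg}) or solvable (E.~Khukhro \cite{Khu}).

The simplest examples are inner. If $g^\varphi=vgv^{-1}$, then the product telescopes:
\begin{equation}\label{tel}
g\,g^{\varphi}\cdots g^{\varphi^{k-1}}=(gv)^kv^{-k}.
\end{equation}
Substituting first $g=v^{-1}$ and then an arbitrary $g$, we see that \textit{an inner automorphism of $G$ is splitting of period $k$ if and only if $G$ satisfies the identity $x^k=1$}.

Let $B(m,n)$ be the free group of the variety $x^n=1$, with free generators $a_1,\dots,a_m$, where $2\le m<\infty$. S.\,V.~Ivanov asked whether, for large odd $n$, all its splitting automorphisms of period $n$ are inner \cite[Question 11.36.~b)]{KT}. For odd $n\ge1003$, V.\,S.~Atabekyan confirmed this for automorphisms of prime order \cite{A13}, and then of prime power order \cite{A14}. The latter is the result recorded in the recent paper \cite{A26}, and we know of no other proof of it.

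In Section \ref{main} we give a shorter proof. It shares with \cite{A13,A14} the use of simple quotients, the idea of separating the factors of \eqref{split} along the orbit of a normal subgroup, and formula \eqref{tel}. The argument of \cite{A14} needs a lemma on nontrivial stabilizers and a direct decomposition lemma, both from \cite{A13}. It then chooses a minimal stabilizer, finds the order of a conjugating element from the triviality of the center, splits that element into components, and constructs a test element. All of these steps can be dropped. We measure the order of $\varphi$ in $\mathrm{Out}(B(m,n))$, which gives an orbit of full length at once. We then show that a power of $\varphi$ is splitting of smaller period on the \textit{whole} of one simple quotient, and the remark following \eqref{tel} finishes the proof.

Section \ref{all} treats arbitrary orders when $m\ge3$ and is not needed for Section \ref{main}. For $m=2$ we do not settle the case where the order of $\varphi$ in $\mathrm{Out}(B(2,n))$ has two or more prime divisors.

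\subsection{On simple periodic groups}

By a \textit{Tarski monster of period $n$} we mean an infinite simple group in which each proper subgroup lies in a cyclic subgroup of order $n$. Such a group is perfect, has an element of order $n$, and is generated by any two noncommuting elements. These groups were constructed by A.\,Yu.~Olshanskii for large prime $n$ \cite{O82}, and by S.\,I.~Adian and I.\,G.~Lysenok for all odd $n\ge1003$ \cite{AL}.

Olshanskii \cite{O03} was the first to study automorphisms of $B(m,n)$ through simple quotients. This led to the following theorem on normal automorphisms (see also E.\,A.~Cherepanov \cite{Cher} for large $n$).

\begin{thm}[{\cite[Corollary 2]{At11}}]\label{normal}
Let $m\ge2$ and let $n\ge1003$ be odd. For each non-inner automorphism $\alpha$ of $B(m,n)$ there is a normal subgroup $N$ such that $N^\alpha\ne N$ and $B(m,n)/N$ is a Tarski monster of period $n$.
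\end{thm}

This theorem concerns arbitrary automorphisms and rests on the Novikov--Adian theory. It is quoted from \cite{At11} in the earlier proof \cite{A14} too, and we do not reprove it. It is the only result cited in the proofs of Section \ref{main}.

\section{The main result}\label{main}

\begin{thm}\label{t1}
Let $m\ge2$, let $n\ge1003$ be odd, and let $\varphi$ be a splitting automorphism of period $n$ of $B(m,n)$. If the order of $\varphi$, or merely the order of its image in $\mathrm{Out}(B(m,n))$, is a prime power, then $\varphi$ is inner.
\end{thm}

The proof uses one elementary observation.

\begin{lem}\label{desc}
Let $\varphi$ be a splitting automorphism of period $n$ of a group $G$, and let $d$ divide $n$. Let $K\lhd G$ be such that $G/K$ is perfect, $K^{\varphi^d}=K$, and $KK^{\varphi^i}=G$ for $0<i<d$. Then $\varphi^d$ induces on $G/K$ a splitting automorphism of period $n/d$.
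\end{lem}

\begin{proof}
We may assume $d>1$. Each of $K^{\varphi},\dots,K^{\varphi^{d-1}}$ maps onto the perfect group $G/K$. Hence so does their iterated commutator, and therefore so does their intersection. Thus each coset of $K$ has a representative $g$ lying in $K^{\varphi^{-i}}$ for all $i$ not divisible by $d$. For these $i$ we have $g^{\varphi^i}\in K$, so modulo $K$ the relation \eqref{split} reads
$g\,g^{\varphi^d}g^{\varphi^{2d}}\cdots g^{\varphi^{n-d}}\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $B=B(m,n)$ and let $e$ be the order of $\varphi$ in $\mathrm{Out}(B)$. Then $e$ divides $n$ and is a power of a prime $p$. Suppose $e>1$. By Theorem \ref{normal}, the non-inner automorphism $\varphi^{e/p}$ moves some $N\lhd B$ for which $T=B/N$ is a Tarski monster of period $n$. The length of the $\langle\varphi\rangle$-orbit of $N$ divides $e$ but not $e/p$, so it equals $e$. As $T$ is simple, $NN^{\varphi^i}=B$ for $0<i<e$. By Lemma \ref{desc}, the inner automorphism $\varphi^e$ induces on $T$ a splitting automorphism of period $n/e$. By the remark following \eqref{tel}, $T$ satisfies $x^{n/e}=1$. This is impossible, since $T$ has an element of order $n$.
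\end{proof}

\begin{cor}
If $n\ge1003$ is a power of an odd prime and $m\ge2$, then all splitting automorphisms of period $n$ of $B(m,n)$ are inner.
\end{cor}

\section{Automorphisms of arbitrary order}\label{all}

Throughout this section $n\ge1003$ is odd.

\begin{thm}\label{t2}
If $m\ge3$, then every splitting automorphism of period $n$ of $B(m,n)$ is inner.
\end{thm}

We replace the simple quotient by a quotient isomorphic to $Q=B(2,n)$, because $Q$ has a characteristic cyclic section of order $n$. Besides Theorem \ref{normal}, we use Adian's theorems that $Q$ is infinite and that the centralizers of its nontrivial elements are cyclic \cite[Chapter VI]{A}. The first lemma is essentially the residual property of \cite{At07}; we deduce it from Theorem \ref{normal}.

\begin{lem}\label{res}
For any nontrivial normal subgroups $I_1,\dots,I_s$ of $Q$, there is a non-abelian simple quotient of $Q$ in which they all have nontrivial image.
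\end{lem}

\begin{proof}
Centralizers of nontrivial elements of $Q$ are finite, so nontrivial conjugacy classes are infinite. Therefore two nontrivial normal subgroups cannot commute, and so they intersect nontrivially. Choose $z\ne1$ in $[Q,Q]\cap I_1\cap\dots\cap I_s$.

Identify $Q$ with $\langle a_1,a_2\rangle\le B(3,n)$. The automorphism $\tau$ that fixes $a_1,a_2$ and sends $a_3$ to $a_3z$ is not inner, since $a_3z$ is outside the normal closure of $a_3$. Hence $\tau$ moves some $N$ such that $B(3,n)/N$ is a Tarski monster. Then $z\notin N$, since otherwise $\tau$ would be the identity modulo $N$. So the image of $Q$ in $B(3,n)/N$ is non-abelian and is therefore the whole group. This is the required quotient.
\end{proof}

\begin{lem}\label{desc2}
Let $\varphi$ be a splitting automorphism of period $n$ of a group $G$. Let $N\lhd G$ with $G/N\cong Q$, and let $d$ be the length of the $\langle\varphi\rangle$-orbit of $N$. Then $\varphi^d$ induces on $G/N$ a splitting automorphism of period $n/d$.
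\end{lem}

\begin{proof}
Suppose that $w=g\,g^{\varphi^d}\cdots g^{\varphi^{n-d}}\notin N$ for some $g\in G$. An automorphism of finite order cannot map a subgroup properly into itself, so $N^{\varphi^i}\not\le N$ for $0<i<d$. By Lemma \ref{res}, there is a normal subgroup $M\ge N$, with $G/M$ non-abelian simple, that contains neither $w$ nor any of these $N^{\varphi^i}$.

Put $K=\bigcap_j M^{\varphi^{jd}}$, so that $N\le K\le M$ and $K^{\varphi^d}=K$. The group $G/K$ is a finite direct product of non-abelian simple groups. In particular it is perfect, and each of its proper normal subgroups lies in some $M^{\varphi^{jd}}/K$. For $0<i<d$ the subgroup $N^{\varphi^i}$ is $\varphi^d$-invariant, so it lies in no $M^{\varphi^{jd}}$. Hence $KK^{\varphi^i}\ge KN^{\varphi^i}=G$. Now Lemma \ref{desc} gives $w\in K\le M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\varphi$ be a splitting automorphism of period $n$ of $B=B(m,n)$, and suppose that its order $e$ in $\mathrm{Out}(B)$ exceeds $1$. Let $p$ be the \textit{least} prime divisor of $e$. By Theorem \ref{normal}, $\varphi^{e/p}$ moves some $M\lhd B$ for which $B/M$ is a Tarski monster.

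Renumber the generators so that $a_1$ and $a_2$ do not commute modulo $M$. Then $H=\langle a_1,a_2\rangle$ maps onto $B/M$. Multiplying $a_3,\dots,a_m$ by suitable elements of $H$, we obtain a free generating set with $a_3,\dots,a_m\in M$. For $h\in H\cap M$, let $N_h$ be the normal closure of $a_3h,a_4,\dots,a_m$. Then $N_h\le M$ and $B/N_h\cong Q$. These subgroups generate $M$, because $M=(H\cap M)N_1$ and $h\in N_1N_h$. Hence $\varphi^{e/p}$ moves one of them, say $N$. The length $d$ of the $\langle\varphi\rangle$-orbit of $N$ divides $e$ but not $e/p$, so $p\mid d$.

By Lemma \ref{desc2}, $\varphi^d$ induces on $B/N\cong Q$ a splitting automorphism $\psi$ of period $k=n/d$. The characteristic section $Z=[Q,Q]/[[Q,Q],Q]$ is cyclic, generated by the commutator of the two generators. Its order is exactly $n$, because for odd $n$ the group of upper unitriangular $3\times3$ matrices over $\mathbb Z/n\mathbb Z$ has period $n$ and so is a quotient of $Q$. Thus $\psi$ acts on $Z$ as $z\mapsto z^r$ for some positive integer $r$, and
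\[
S=1+r+\dots+r^{k-1}\equiv0\pmod n .
\]
Since $\psi^{e/d}$ is inner, it acts trivially on $Z$, whence $r^{e}\equiv1\pmod p$. By the choice of $p$ we have $\gcd(e,p-1)=1$, so $r\equiv1\pmod p$. As $p$ is odd, it follows that $S$ and $k$ are divisible by exactly the same power of $p$. But $p\mid d$, so this power is smaller than the power of $p$ in $n=kd$. This contradicts $n\mid S$.
\end{proof}

\end{document}
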